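\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fb}{\bar{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\VV}{\mathbf V}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\git}{/\!\!/}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sh}{{\rm Sh}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
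\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}

\title[Even dihedral representations and $\GL(3,\Z)$]{Even dihedral Galois representations and the cohomology of $\GL(3,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\sigma$ be an even two-dimensional mod $p$ Galois representation with dihedral image, induced from a real quadratic field in which the prime $p\geq7$ splits. For every character $\psi$ such that $\sigma\oplus\psi$ is odd, we prove that $\sigma\oplus\psi$ is attached to a Hecke eigenclass in $H^3(\SL(3,\Z),\mathcal V)$ for a finite-dimensional admissible module $\mathcal V$. For these representations, this is the existence statement in the conjecture of Ash, Doud, Pollack and Sinnott.
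\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. A continuous representation $\rho:G_\Q\to\GL(n,\Fb)$ is called odd if the eigenvalues $1$ and $-1$ of a complex conjugation $c$ have multiplicities differing by at most one. A two-dimensional representation that is not odd is called even. Every Hecke eigenclass in the mod $p$ cohomology of a congruence subgroup of $\SL(n,\Z)$ has an attached Galois representation by Scholze \cite{Scholze}, and this representation is odd by Caraiani and Le Hung \cite{CL}. Ash and Sinnott \cite{AS} and Ash, Doud and Pollack \cite{ADP} conjectured the converse, together with a recipe for the level and weight. For $n=2$ this is Serre's conjecture, proved by Khare and Wintenberger \cite{KW}.

\begin{definition}
A module is \emph{admissible} if it is a finite-dimensional $\Fb$-vector space on which matrices act through $\GL(n,\Z/N\Z)$ for some $N$. Let $v$ be a cohomology class with $T(\ell,k)v=a(\ell,k)v$ for almost all primes $\ell$, where $T(\ell,k)$ is the double coset of $\diag(1,\dots,1,\ell,\dots,\ell)$ with $k$ entries equal to $\ell$. Then $\rho$ is \emph{attached} to $v$ if, for almost all $\ell$,
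\[\det(I-\rho(\Frob_\ell)X)=\sum_{k=0}^n(-1)^k\ell^{k(k-1)/2}a(\ell,k)X^k.\]
\end{definition}

An even representation $\sigma$ becomes odd when we add a character $\psi$ of the opposite sign. The conjecture therefore predicts that even representations can be seen in the cohomology of $\SL(3,\Z)$. There is computational evidence for this in \cite{AS,ADP}. When $\sigma$ is odd, the class for $\sigma\oplus\psi$ comes from the boundary \cite{AD1}, but when $\sigma$ is even and irreducible the boundary contributes nothing. As far as we know, for $p\geq7$ the only cases previously proved with $\sigma$ even and irreducible are those in which $\sigma\oplus\psi$ is a twist of a symmetric square (see \cite{AS,AT}).

In \cite{AD}, Ash and Doud took $\sigma$ induced from certain characters of odd order of a real quadratic field, and attached it to a class for $\GL(2,\Z)$ with infinite-dimensional coefficients. Their stated aim was to go on to prove the conjecture for $\sigma\oplus\psi$. Our main result, Theorem~\ref{T:main}, produces the class they wanted when $p\geq 7$ splits in the field. It reads as follows.

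\medskip
\emph{Let $K$ be a real quadratic field with quadratic character $\eta$, and let $p\geq7$ split in $K$. Let $\sigma=\Ind_{G_K}^{G_\Q}\chi$ be an even irreducible representation over $\Fb$ such that $\eta\det\sigma$ is the square of a character. Then for every character $\psi$ such that $\sigma\oplus\psi$ is odd, $\sigma\oplus\psi$ is attached to a Hecke eigenclass in $H^3(\SL(3,\Z),\mathcal V)$ for some admissible $\mathcal V$.}
\medskip

The condition on $\det\sigma$ says that some twist of $\sigma$ is induced from a ring class character. It always holds when $\chi$ has odd order. If $\det\sigma=\eta$ and $\psi^4\neq1$, then $\sigma\oplus\psi$ is not isomorphic to any twist of its dual, so it does not come from a symmetric square. For example, the theorem applies to $\sigma\oplus\omega^j$ for all odd $j$, where $\omega$ is the cyclotomic character modulo $11$ and $\chi$ is a cubic character of the class group of $\Q(\sqrt{229})$. We do not show that $\mathcal V$ can be taken to have the conjectured level and weight, and we do not treat primes that are inert or ramified in $K$.

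Here is the plan of the proof. The group $\GL(3)$ is a Levi subgroup of $\Sp(6)$, and a class for $\rho$ gives a class for $\rho\oplus1\oplus\rho^\vee$ on the boundary of the Siegel variety of genus three. This is how Galois representations are constructed in \cite{Scholze} (compare \cite{HLTT}). We use the boundary in the opposite direction. If $\sigma\oplus\psi$ is attached to nothing, then the localized boundary cohomology vanishes, and the completed cohomology of the Siegel variety is an injective module. Taking ordinary parts for a parabolic subgroup with Levi factor $\GL(2)\times\GL(2)$ and applying Colmez's functor, we get a Cohen--Macaulay module $M$ over a Hecke algebra.

After a twist, the seven-dimensional representation can be regrouped as
\[(\sigma\oplus\psi\oplus\psi^{-1})\oplus(\sigma\oplus1).\]
The first summand is the Asai representation of a Hilbert Eisenstein series of weight one, and the second is a twist of the adjoint of a theta series of weight one. This gives a point $x$ in the support of $M$. Near $x$ the Hecke algebra is a ring of invariants for a group whose identity component is a torus of rank two. The global Galois group and two copies of the local Galois group act on $M$, and these actions split $M$ into modules of covariants indexed by a $5\times3$ rectangle of weights. A Koszul complex shows that the rectangle is too large for all of these modules to be Cohen--Macaulay. This contradiction proves that the class exists, without exhibiting it.

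Several of the tools have been used elsewhere in similar ways. The combination of ordinary parts with the $p$-adic Langlands correspondence follows Breuil and Ding \cite{BrD,Ding} and Pan \cite{Pan}. The use of the Baker--Brumer theorem at an Artin point follows Bella\"iche and Dimitrov \cite{BD}. The analysis of the Galois action by means of the congruence relation is an argument of the kind introduced by Nekov\'a\v r \cite{Nek}. Modules of covariants appear in the $p$-adic Langlands correspondence in \cite{JNW}, and our Koszul complexes are those of \v Spenko and Van den Bergh \cite{SV}. Like \cite{Scholze}, we rely on Arthur's classification \cite{Arthur}. We also use the vanishing theorem of Yang and Zhu \cite{YZ}, which is the reason for the bound $p\geq7$.

\section{A seven-dimensional representation}\label{S:seven}

Fix a real quadratic field $K$ with character $\eta$, a prime $p\geq7$ that splits in $K$, a decomposition group $G_p\subset G_K$ at $p$, and an element $\tau\in G_\Q\setminus G_K$. Let $\Ver:G_\Q^{ab}\to G_K^{ab}$ be the transfer. The $p$-adic cyclotomic character is $\varepsilon$, and its reduction is $\omega$. We give $\varepsilon$ Hodge--Tate weight $1$ and let it correspond to $a\mapsto a|a|$ under local class field theory. Coefficients lie in a finite extension $E$ of $\Q_p$, with integers $\OO$, which we enlarge when necessary.

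Until Section~\ref{S:main} we fix characters $\bar\nu:G_K\to\Fb^\times$ and $\bar\psi:G_\Q\to\Fb^\times$ with
\begin{equation}\label{E:normal}
\bar\nu\circ\Ver=1,\quad\bar\nu^2\neq1,\quad\bar\nu(c)=-1,\quad\bar\psi(c)=1,\quad\bar\psi|_{G_p}\neq\omega^{\pm1}.
\end{equation}
Then $\bar\nu^\tau=\bar\nu^{-1}$, and $\bar\sigma=\Ind\bar\nu$ is irreducible and orthogonal, with determinant $\eta$ and $\bar\sigma(c)=-I$.

\begin{lemma}\label{L:lift}
There are lifts $\nu,\psi$ of finite order, with $\nu\circ\Ver=1$, and an element $\gamma\in G_p$, such that the $p$-parts of the orders of $\nu(\gamma)$ and $\psi(\gamma)$ are $p^2$ and $p$. In particular $1$, $\nu(\gamma)^{\pm1}$, $\nu(\gamma)^{\pm2}$, $\psi(\gamma)^{\pm1}$ are distinct.
\end{lemma}

\begin{proof}
Let $\gamma$ be a Frobenius element. By the Grunwald--Wang theorem there is a character $\kappa$ of $G_K$ of order $p^2$ such that $\kappa(\gamma)$ has order $p^2$ and $\kappa^\tau(\gamma)=1$. There is also a character $\kappa'$ of $G_\Q$ of order $p$ with $\kappa'(\gamma)\neq1$. Multiply the Teichm\"uller lifts by $\kappa/\kappa^\tau$ and $\kappa'$.
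\end{proof}

\begin{definition}
Let $\sigma=\Ind\nu$, let $C$ be a hyperbolic plane with trivial Galois action, and let $V_3=\psi\oplus1\oplus\psi^{-1}$. Put $V=(\sigma\otimes C)\oplus V_3$ and $\hat G=\SO(V)$, and let $r_0:G_\Q\to\hat G(E)$ be the action on $V$. Let $F=\nu\otimes C$ be the $\nu$-eigenspace of $G_K$. It is an isotropic plane, and we denote its stabilizer in $\hat G$ by $\hat Q$.
\end{definition}

The centralizer of $r_0$ in $\hat G$ is
\[Z={\rm O}(C)\times\SO(2)\subset\GL(F)\times\SO(V_3).\]
Its identity component $Z^\circ$ is $\mathbb G_m^2$. We write the characters of $Z^\circ$ as pairs of integers, in such a way that $C$ and $F$ have weights $(\pm1,0)$ and $V_3$ has weights $(0,j)$ with $|j|\leq1$.

\begin{definition}
Let $X$ be the eight-dimensional representation $1\oplus\wedge^2C\oplus(C\otimes V_3)$ of $Z$. Its weights are $(0,0)$ twice, and $(\pm1,j)$ for $|j|\leq1$.
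\end{definition}

\begin{lemma}\label{L:Selmer}
The kernel of $H^1(G_\Q,\Lie\hat G)\to H^1(G_p,\Lie\hat G/\Lie\hat Q)$ is isomorphic to a $Z$-subrepresentation of $X$.
\end{lemma}

\begin{proof}
We have
\[\Lie\hat G=\wedge^2V=(\eta\otimes{\rm Sym}^2C)\oplus\bigl((1\oplus\Ind\nu^2)\otimes\wedge^2C\bigr)\oplus(\sigma\otimes C\otimes V_3)\oplus V_3.\]
The subspace $\Lie\hat Q$ is a sum of subspaces $W^+$ of the irreducible constituents $W$. For $W=\sigma\psi^j$ it is the line $\nu\psi^j$, for $W=\Ind\nu^2$ it is the line $\nu^2$, and otherwise $W^+=W$. So $W^+$ is always a line, spanned by a vector $w$ defined over $\bar\Q$.

Let $H$ be the field cut out by $r_0$. By class field theory, $H^1(G_\Q,W)$ consists of the equivariant homomorphisms $(\OO_H\otimes\Z_p)^\times\to W$ that vanish on $\OO_H^\times$. The equivariant homomorphisms that satisfy the condition at $p$ are, over $\bar\Q_p$, the multiples of
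\[u\mapsto\sum_{g\in\Gal(H/\Q)}\log_p(gu)\,g^{-1}w.\]
So each $W$ contributes at most one dimension. If $W$ is $\eta$, $\psi^{\pm1}$ or $\Ind\nu^2$, then $W$ is nontrivial and $c$ acts trivially on it, so $W$ occurs in $\OO_H^\times\otimes\bar\Q$. Hence $\sum gu\otimes g^{-1}w\neq0$ for some global unit $u$. Since $\log_p$ is injective on $\OO_H^\times\otimes\bar\Q$ \cite{Brumer}, these $W$ contribute nothing. The multiplicity spaces of the remaining $W$ add up to $X$.
\end{proof}

\section{The boundary of the Siegel variety}

For $N\geq3$ let $Y(N)$ be the adelic locally symmetric space for $\GL(3)$ of principal level $N$. The set of representations attached to eigenclasses in the groups $H^*(Y(N),\Fb)$, for varying $N$, is closed under twisting (multiply by a function of the determinant) and under duality (apply transpose-inverse). Until Section~\ref{S:main} we assume
\begin{equation}\tag{$*$}\label{E:hyp}
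\text{$\bar\sigma\oplus\bar\psi$ is not attached to an eigenclass in $H^*(Y(N),\Fb)$ for any $N$.}
\end{equation}

Let $G=\GSp(6)$, and let $S$ consist of $p$ and the primes at which $r_0$ ramifies, together with finitely many others to be chosen in Section~\ref{S:point}. Let $\Sh_U$ be the Siegel variety of a neat level $U=U^pU_p$ that is hyperspecial outside $S$. It has complex dimension $6$, and it is a disjoint union of locally symmetric spaces for $\Sp(6)$. Let $\mathbb T$ be the spherical Hecke algebra of $\Sp(6)$ outside $S$, over $\OO$. Let $\m\subset\mathbb T$ be the maximal ideal whose Satake parameters are the reductions of the $r_0(\Frob_\ell)$.

\begin{lemma}\label{L:boundary}
The mod $p$ cohomology of the Borel--Serre boundary of $\Sh_U$ vanishes after localization at $\m$.
\end{lemma}

\begin{proof}
A system of eigenvalues on the boundary comes, by the Satake transform, from one in the mod $p$ cohomology of a proper Levi subgroup $\prod\GL(n_i)\times\Sp(2m)$ at some level (see \cite[V.2]{Scholze} and \cite[\S3]{CL}). By \cite{Scholze}, such a system lying over $\m$ gives a decomposition
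\[\bar\sigma\oplus\bar\sigma\oplus\bar\psi\oplus1\oplus\bar\psi^{-1}\cong\rho'\oplus\bigoplus(\rho_i\oplus\rho_i^\vee).\]
Here $\rho_i$ is a twist of a representation attached to a class for $\GL(n_i)$, and $\rho'$ has dimension $2m+1\leq5$ and comes from a class for $\Sp(2m)$. All of these representations are odd, by \cite[\S\S2, 4]{CL}.

As $\bar\sigma$ is self-dual, it occurs in $\rho'$ twice or not at all. In the first case $c$ has the eigenvalue $-1$ four times on $\rho'$, which is impossible. So $c$ acts trivially on $\rho'$, and hence $m=0$ and $\rho'=1$. Then $\bigoplus\rho_i=\bar\sigma\oplus\bar\psi^{\pm1}$. Since $\bar\sigma$ is irreducible and even, there is only one $\rho_i$. This contradicts \eqref{E:hyp}, because $\bar\sigma\oplus\bar\psi^{-1}$ is dual to $\bar\sigma\oplus\bar\psi$.
\end{proof}

\begin{lemma}\label{L:injective}
The groups $H^i(\Sh_U,\Fb)_\m$ vanish for $i\neq6$. The admissible representation $\varinjlim_{U_p}H^6(\Sh_U,E/\OO)_\m$ is injective as a smooth $\OO[G(\Z_p)]$-module.
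\end{lemma}

\begin{proof}
We use the main theorem of \cite{YZ}. Suppose that $p$ exceeds the Coxeter number, which here is $6$, and that for some odd prime $\ell\notin S$ no root of $\hat G$ takes the value $\ell$ on the Satake parameter of $\m$ at $\ell$. Then $H^i(\Sh_U,\Fb)_\m=0$ for $i<6$, and $H_c^i(\Sh_U,\Fb)_\m=0$ for $i>6$.

To find $\ell$, choose $h\in G_K$ such that $\zeta=\bar\nu(h)^2$ has prime order, and put $g=c\,h\tau h^{-1}\tau^{-1}$. Then $\omega(g)=-1$, $\bar\psi(g)=1$ and $\bar\nu(g)=-\zeta$. The roots take the values $1$, $\zeta^{\pm2}$ and $-\zeta^{\pm1}$ on $g$, and none of these is $-1$. The Chebotarev theorem now supplies $\ell$, and Lemma~\ref{L:boundary} gives the first statement.

It follows that $H^*(\Sh_U,E/\OO)_\m$ is divisible and concentrated in degree $6$ for every $U_p$. By the Hochschild--Serre spectral sequence, the $p$-torsion of the limit has no higher cohomology for any $U_p$. This gives the second statement.
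\end{proof}

\section{Ordinary parts and the module $M$}\label{S:M}

We first recall what we need of the $p$-adic Langlands correspondence. Let $\bar\chi_1,\bar\chi_2$ be mod $p$ characters of $G_p$ whose ratio is not $\omega^{\pm1}$, and let $d$ be a lift of their product. Let $R$ be the universal deformation ring of the pseudocharacter $\bar\chi_1+\bar\chi_2$ with determinant $d$, and let $\EE$ be the universal Cayley--Hamilton quotient of $R[[G_p]]$. The \emph{block of $\bar\chi_1\oplus\bar\chi_2$} is the block containing $\Ind(\bar\chi_1\otimes\bar\chi_2\omega^{-1})$ in the category of locally admissible smooth torsion $\OO[\GL(2,\Q_p)]$-modules with central character $d\varepsilon^{-1}$.

\begin{theorem}[Colmez, Pa\v sk\=unas]\label{T:Pas}
Let $\VV$ be Colmez's covariant functor.
\begin{enumerate}[(1)]
\item $\VV$ is an equivalence from this block to the category of discrete $\EE$-modules, and $\EE$ is free of rank $4$ over $R$. In particular $R$ acts on every object of the block.
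\item The kernel of $\EE\to\EE^{ab}$ has the form $\phi\EE=\EE\phi$, where $t=\phi^2\in R$ generates the ideal of reducibility.
\item $\phi$ kills $\VV(\pi)$ if and only if $\pi$ is parabolically induced. There is a natural isomorphism from $\VV(\pi)[\phi]$ to the ordinary part of $\pi$, on which $a\in\Q_p^\times\subset G_p^{ab}$ acts by $\varepsilon(a)\diag(a,1)$.
\item Suppose that a unitary Banach representation whose reductions lie in the block contains $\pi^\infty\otimes W$, where $W$ is irreducible algebraic of dimension greater than one and $\pi^\infty$ is generated by a spherical Hecke eigenvector. Then $R$ acts on $\pi^\infty\otimes W$ through the trace of the corresponding crystalline representation. The same holds after twisting by a continuous character.
\end{enumerate}
\end{theorem}

For (1)--(3) see \cite{Colmez}, \cite[\S\S7--9]{Pas} and \cite[\S1]{PT}. Part (4) follows from (1) and the description of unitary completions in \cite{BB,BE}; see \cite[\S3.5]{Pan}.

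Fix $U^p$ and $w\in\{0,1\}$. Let $\Pi$ be the part of the representation in Lemma~\ref{L:injective} on which the scalars $z\in\Z_p^\times$ act by $z^w$. Let $Q\subset G$ be the stabilizer of an isotropic plane. Its Levi factor is $L=\GL(2)\times\GL(2)$, where the first factor acts on the plane and the second is $\GSp(2)$.

The ordinary part $\Ord_Q\Pi$ of Emerton \cite{Em} is an admissible representation of $L(\Q_p)$. It is a finite sum of pieces on each of which the center of $L$ acts through a complete local ring. On such a piece, write the central character of the $i$th factor as a Teichm\"uller character times $\delta_i^2$, where $\delta_i$ is trivial modulo the maximal ideal. After twisting by $\delta_i^{-1}\circ\det$, the piece is a locally admissible representation of the $i$th factor with a fixed central character. So it splits into blocks.

\begin{definition}\label{D:M}
Let $\Pi_Q$ be a nonzero summand obtained in this way, which lies in the block of $\bar\nu\omega^{-2}\oplus\bar\nu\omega^{-2}$ for the first factor, and in the block of two characters with ratio $\bar\psi$ for the second. Let $\VV_i$ be Colmez's functor for the $i$th factor, with the Galois action twisted by $\delta_1\varepsilon^2$ if $i=1$ and by $\delta_2$ if $i=2$. Define $M$ to be the Pontryagin dual of $\VV_1\VV_2(\Pi_Q)$.
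\end{definition}

We will see in Section~\ref{S:point} that such a summand exists. Write $R_i,\EE_i,\phi_i,t_i$ for the objects of Theorem~\ref{T:Pas}. Let $R^{loc}$ be the completed tensor product of $R_1$, $R_2$ and the local ring through which the center acts. We extend scalars of $\EE_i$ to $R^{loc}$. We write $D_i$ and $d_i$ for the trace and determinant of the twisted homomorphism $G_p\to\EE_i^\times$. We make $M$ a left $\EE_i$-module by letting $G_p$ act by $d_i$ times the contragredient action. The actions of $\EE_1$, $\EE_2$, $\mathbb T$ and $G_\Q$ on $M$ commute, where $G_\Q$ acts through \'etale cohomology.

\begin{definition}
Let $T\subset\End(\Pi_Q)$ be the algebra generated by $\mathbb T$ and $R^{loc}$. For $I\subseteq\{1,2\}$, let $L_I$ be obtained from $L$ by replacing the factors indexed by $I$ with their diagonal tori. Let $\Pi_I$ be the corresponding ordinary part of $\Pi_Q$, and let $T_I\subset\End(\Pi_I)$ be generated by $T$ and the center of $L_I(\Q_p)$. Let $M_I=M/\sum_{i\in I}\phi_iM$.
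\end{definition}

By Theorem~\ref{T:Pas}, $M_I$ is dual to the result of applying the $\VV_j$ with $j\notin I$ to $\Pi_I$. So $T_I$ acts faithfully on $M_I$. For $i\in I$, the $i$th copy of $G_p$ acts on the dual of $M_I$ by a character $\xi_i:G_p\to T_I^\times$, and hence on $M_I$ by $d_i/\xi_i$. Ordinary parts of admissible injective modules are injective \cite[\S4]{BrD}. So by Lemma~\ref{L:injective}, $\Pi_I$ is admissible and injective among smooth representations of $L_I(\Z_p)$ on which the scalars act by $z^w$.

\begin{lemma}\label{L:CM}
$M$ and $T_I$ are finite over $R^{loc}$. The module $M_I$ is Cohen--Macaulay of dimension $6-|I|$, and $t_1,t_2$ is a regular sequence on $M$.
\end{lemma}

\begin{proof}
The module $M_{\{1,2\}}$ is dual to $\Pi_{\{1,2\}}$. It is therefore finite and free over the Iwasawa algebra of the pro-$p$ part of the torus modulo the scalars, which is a regular ring of dimension $4$. The torus acts through $\EE_1\otimes\EE_2$, so $M$ is finite over $R^{loc}$ by Nakayama's lemma. Hence so is $T_I$.

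Let $i\notin I$. The cokernel of $\phi_i$ on $\VV_i(\Pi_I)$ corresponds to a parabolically induced quotient of $\Pi_I$. By injectivity, $\Pi_I$ has no nonzero coinvariants for the unipotent subgroup $\Z_p$ of the $i$th factor. So this quotient is zero, and $\phi_i$ is injective on $M_I$. Thus $t_i=\phi_i^2$ is regular on $M_I$, and $M_I/t_iM_I$ is an extension of $M_{I\cup\{i\}}$ by itself. The lemma follows.
\end{proof}

Let $\lambda$ be a dominant weight of $G$ with central weight $w$, whose restriction to $\Sp(6)$ is $(\lambda_1,\lambda_2,\lambda_3)$. Put $h_i=\lambda_i+4-i$. We call $\lambda$ \emph{very regular} if $h_3$, $h_2-h_3$ and $h_1-h_2-h_3$ are all at least $10$. Let $\pi$ be a discrete automorphic representation that is cohomological of such a weight and unramified at $p$. By \cite{Arthur}, \cite[Theorem 2.1.1]{BLGGT} and \cite{BC}, it has a semisimple Galois representation $r_\pi:G_\Q\to\SO(7,\bar\Q_p)$. This is crystalline at $p$, with Hodge--Tate weights $0,\pm h_i$, and with Frobenius eigenvalues $1,a_i^{\pm1}$ given by the Satake parameter of $\pi_p$.

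\begin{lemma}\label{L:density}
The algebra $T_I$ is reduced, and it remains so when the spherical Hecke operators of $G$ outside $S$ are adjoined. A Zariski dense set of its points come from representations $\pi$ as above. At these points the following hold.
\begin{enumerate}[(a)]
\item $r_\pi|_{G_p}$ has a stable plane with trace $D_1$, and
\[\tr r_\pi|_{G_p}=D_1+(D_2^2/d_2-1)+D_1/d_1.\]
\item If $1\in I$, this plane contains a stable line with character $\xi_1$. If $2\in I$, the quotient by this plane contains a stable line with character $\xi_2^2/d_2$.
\end{enumerate}
Moreover, for $i\in I$ the character $\xi_i^2/d_i$ has positive Hodge--Tate weight at these points.
\end{lemma}

\begin{proof}
Let $\hat\Pi_I$ be the Banach space attached to $\Pi_I$. By injectivity it is a summand of finitely many copies of the space of continuous functions on $L_I(\Z_p)$ on which the scalars act by $z^w$. Polynomial functions are dense in this space. We claim that the matrix coefficients of the algebraic representations $W_\lambda$ of $L_I$ with very regular highest weight already span a dense subspace. Indeed, there is a polynomial function $s\equiv1\pmod p$ that is a highest weight vector of central weight zero, with $\lambda_1>\lambda_2+\lambda_3$ and $\lambda_2>\lambda_3>0$. (Take a $(p-1)$st power of a product of characters and of binary forms with no zero on $\mathbb P^1(\mathbb F_p)$.) Any highest weight vector $f$ is the limit of the $fs^{p^n}$, which proves the claim.

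So our algebras act faithfully on the sum of the spaces $\Hom_{L_I(\Z_p)}(W_\lambda,\hat\Pi_I)$ with $\lambda$ very regular. By the adjunction between ordinary parts and parabolic induction \cite{Em}, the vectors occurring here are locally algebraic for $G$. They therefore come from the cohomology of the $\Sh_U$ with coefficients of weight $\lambda$ \cite{Em06}. By Lemma~\ref{L:boundary} this cohomology is interior, so it is a direct sum of contributions of discrete automorphic representations $\pi$.

The contribution of $\pi_p$ consists of $L_I(\Z_p)$-fixed vectors in the ordinary part of its Jacquet module. Let $(a_1,a_2,a_3)$ be the Satake parameter of an eigenvector among these. Since $\hat\Pi_I$ is unitary, the slopes of $a_1,a_2$ lie in $[h_2,h_1]$ and have sum $h_1+h_2$, and the slope of $a_3$ lies in $[-h_3,h_3]$. In a factor indexed by $I$ the slope of $a_i$ is exactly $h_i$. Thus no coroot outside $L_I$ takes the value $1$ or $p^{\pm1}$ on the parameter. For such a parameter, parabolic induction from $L_I$ and the corresponding summand of the Jacquet module are inverse equivalences \cite[\S8]{Lusztig}. So $\pi_p$ is unramified, and the ordinary part of its Jacquet module is irreducible and spherical. By Theorem~\ref{T:Pas}(3) and (4), all our operators act by scalars on the contribution of $\pi$. This proves reducedness and density.

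The same slopes show that the Newton and Hodge polygons of $r_\pi|_{G_p}$ meet at the vertices corresponding to $L_I$. So $r_\pi|_{G_p}$ has a filtration with crystalline graded pieces, in which the larger weights come first. The trace of each piece is determined by its weights and Frobenius eigenvalues. (When $2\notin I$, the middle piece is orthogonal of rank three, and is the adjoint of a crystalline representation of rank two.) Comparison with Theorem~\ref{T:Pas}(3) and (4) gives the remaining statements. The twist by $\varepsilon^2$ in Definition~\ref{D:M} is the one that takes the weights $(\lambda_1+1,\lambda_2)$ of Colmez's representation to $(h_1,h_2)$.
\end{proof}

\begin{corollary}\label{C:generic}
There is a continuous seven-dimensional pseudocharacter $D:G_\Q\to T$ that interpolates the $\tr r_\pi$. At each minimal prime of $T_I$, the semisimple representation with trace $D$ over an algebraic closure of the residue field takes values in $\SO(7)$ and satisfies (a) and (b).
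\end{corollary}

\begin{proof}
The first statement follows from density and the Chebotarev theorem. Let $\mathcal R$ be the quotient of $T[G_\Q]$ by the kernel of the pairing $D(gh)$. Since $T$ is reduced and noetherian, pairing with finitely many elements embeds $\mathcal R$ in some $T^m$. So $\mathcal R$ is finite over $T$, and $G_\Q\to\mathcal R$ is continuous. The representation at a minimal prime factors through $\mathcal R$, so it spreads out over a domain of finite type over $T_I$. On a dense open set its specializations are semisimple, and the formation of invariant symmetric forms commutes with specialization. The existence of a stable flag with given traces is a closed condition, since flag varieties are proper. So all the properties pass from the dense set of points in Lemma~\ref{L:density} to the generic point.
\end{proof}

\section{Constructing a point of the Hecke algebra}\label{S:point}

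Since $K$ is totally real, $\Ver$ is injective. Choose a character $\alpha$ of $G_K$ of finite order with $\alpha\circ\Ver=\psi$, and put $\beta=(\nu/\alpha)^\tau$. Then $\alpha/\beta$ is totally odd, and the Asai representation (tensor induction) of $\alpha\oplus\beta$ is $\sigma\oplus\psi\oplus\psi^{-1}$. By Tate's theorem on lifting projective representations, $\nu=\varphi/\varphi^\tau$ for a character $\varphi$ of finite order. Then $\Ind\varphi$ is odd, and ${\rm ad}^0(\Ind\varphi)\otimes\eta=\sigma\oplus1$. Write $p=\mathfrak p\mathfrak p'$, where $G_p$ is the decomposition group of $\mathfrak p$.

In the next lemma, the \emph{ordinary line} at a prime above $p$ is the stable line with the larger Hodge--Tate weight.

\begin{lemma}\label{L:families}
There are sequences of nearly ordinary cuspidal eigenforms $f_n$ over $K$ and $g_n$ over $\Q$, of bounded level away from $p$ and without complex multiplication, with the following properties.
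\begin{enumerate}[(i)]
\item The traces of their Galois representations converge to $\alpha+\beta$ and $\tr\Ind\varphi$.
\item The characters on the ordinary lines of $f_n$ converge to $\alpha$ at $\mathfrak p$ and to $\beta$ at $\mathfrak p'$. Those of $g_n$ converge to $\varphi|_{G_p}$.
\item If $(k_1,k_2)$ and $k$ are the weights, then $h_1=k-1$, $h_2=(k_1+k_2-2)/2$ and $h_3=(k_1-k_2)/2$ are very regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We may twist by characters of finite order. So we may assume that $\beta$ is unramified at $\mathfrak p$, and that $\alpha$ and $\varphi$ are unramified at $\mathfrak p'$. The weight one theta series of $\varphi$ has an ordinary stabilization with $U_p$-eigenvalue $\varphi(\mathfrak p')$. The weight one Eisenstein series of $(\alpha,\beta)$ has one with eigenvalues $\beta(\mathfrak p)$ and $\alpha(\mathfrak p')$ for $U_{\mathfrak p}$ and $U_{\mathfrak p'}$. Multiplying by forms congruent to $1$ modulo high powers of $p$ shows that each of them is a point of a Hida family of parallel weight \cite[\S1.4]{Wiles}.

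In an Eisenstein family, the unramified quotients at $\mathfrak p$ and $\mathfrak p'$ are restrictions of the same global character. But $\alpha/\beta$ restricts to $\nu\psi\neq1$ at $\mathfrak p$ and to $\psi/\nu\neq1$ at $\mathfrak p'$, when both decomposition groups are identified with $G_p$. So the family through our Eisenstein series is cuspidal (compare \cite{BDS}). Its members of large weight lie in nearly ordinary families \cite{Hida}, in which we can approximate them by forms with $k_1-k_2$ and $k_2$ as large as we like. We then take $k$ larger still.

Only finitely many fields of complex multiplication are possible at bounded level. So if infinitely many of the forms had complex multiplication, the limit would be invariant under the twist by a totally odd quadratic character. This is excluded because the orders of $\alpha/\beta$ and $\nu$ are divisible by $p$.
\end{proof}

\begin{theorem}\label{T:point}
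We can choose $S$, $U^p$, $w$ and $\Pi_Q$ so that there is a homomorphism $x:T\to\OO$ under which $D$ becomes $\tr r_0$, $D_1$ becomes $2\nu$, and $D_2$ becomes a sum of two characters with ratio $\psi$.
\end{theorem}

\begin{proof}
The similitude characters of the Asai representations of the $f_n$ have even Hodge--Tate weight and converge to $1$. Twist these representations by the inverse square roots that converge to $1$. By \cite{Ram} the results correspond to self-dual automorphic representations of $\GL(4)$. They are cuspidal because $f_n$ is not dihedral and $k_1\neq k_2$. They are of orthogonal type because their central character is $\eta$. Adding ${\rm ad}^0(g_n)\otimes\eta$, we obtain generic Arthur parameters for $\Sp(6)$. The traces of the associated Galois representations converge to $\tr r_0$, and their Hodge--Tate weights are $0,\pm h_i$.

Take the generic member of each local packet. By the multiplicity formula \cite[Theorem 1.5.2]{Arthur} this gives a discrete automorphic representation $\pi_n$. It is in the discrete series at infinity, so it is cuspidal and contributes to $H^6$. The $\pi_n$ have fixed vectors under a common level away from $p$. Indeed, at each prime only finitely many restrictions to inertia occur. Hence the local components are constituents of representations induced from finitely many discrete series of Levi subgroups, up to unramified twist. We choose $S$ and $U^p$ accordingly.

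On $G_p$ the Galois representation has semisimplification $1\oplus\bigoplus\chi_{i,n}^{\pm1}$, where $\chi_{i,n}$ has weight $h_i$. By Lemma~\ref{L:families}(ii),
\[\chi_{1,n}\to\varphi/\varphi^\tau=\nu,\qquad\chi_{2,n}\to\alpha\beta^\tau=\nu,\qquad\chi_{3,n}\to\alpha\alpha^\tau=\psi.\]
The slopes are far apart, so $\pi_{n,p}$ is a full principal series, and its Jacquet module contains every Weyl conjugate of the inducing character. One of these is ordinary. So $\pi_n$ gives a $\mathbb T$-eigenvector in the ordinary part of completed cohomology for the Borel subgroup, on which the torus of $\Sp(6)$ acts by $(\chi_{1,n}\varepsilon^{-3},\chi_{2,n}\varepsilon^{-2},\chi_{3,n}\varepsilon^{-1})$.

We may take this vector to be an eigenvector for the torus of $G$. After twisting by a continuous character of the similitude, the scalars in $\Z_p^\times$ act by $z^w$ with $w\in\{0,1\}$. The scalar $p$ acts with bounded finite order, because $\Q^\times$ acts trivially. The scalars and the torus of $\Sp(6)$ generate a subgroup of finite index in the torus of $G$. So on a subsequence $w$ is constant and the characters of the whole torus converge. The eigenvectors then lie in a single summand $\Pi_Q$ as in Definition~\ref{D:M}, and the corresponding points of $T$ converge to the required $x$.
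\end{proof}

\section{The Hecke algebra near $x$}

Let $A$ be the completed local ring of $T[1/p]$ at $x$, and put $M_x=M\otimes_TA$. Since $T$ is reduced and excellent, $A$ is reduced. By Lemma~\ref{L:CM}, $A$ is equidimensional of dimension $5$, and $M_x$ is a faithful Cohen--Macaulay $A$-module. For a prime $\q$ of $A$, let $r_\q$ be the semisimple representation with trace $D$ over an algebraic closure of the residue field.

By Lemma~\ref{L:lift} and Hensel's lemma, the characteristic polynomial of $\gamma$ for $D$ splits over $A$ into three coprime factors. Their roots at $x$ are $\nu(\gamma)$, then $1$ and $\psi(\gamma)^{\pm1}$, and finally $\nu(\gamma)^{-1}$. Let $e_+,e_0,e_-$ be the polynomials in $\gamma$ that give the corresponding projectors. At a minimal prime of $A$, the stable plane of Corollary~\ref{C:generic} is the image of $e_+$.

\begin{lemma}\label{L:traces}
$A$ is topologically generated over $E$ by the values of $D$.
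\end{lemma}

\begin{proof}
Let $A'$ be the closed subalgebra they generate. It contains the image of $\mathbb T$ and the coefficients of $e_+$. So it contains $D_1(g)=D(e_+g)$ and the values of $d_1$. The product $d_1d_2$ is determined by the central character of $G(\Q_p)$, which is constant on $A$. By Hensel's lemma and Lemma~\ref{L:density}(a), $A'$ contains the values of $\delta_1$, $\delta_2$ and $D_2^2$. It therefore contains $D_2(g)$ whenever this is a unit, that is, whenever $\psi(g)\neq-1$. For the remaining $g$, use
\begin{equation}\label{E:trace}
D_2(g)D_2(\gamma)=D_2(g\gamma)+d_2(\gamma)D_2(g\gamma^{-1}).\qedhere
\end{equation}
\end{proof}

Let $\Delta$ and $\Delta_3$ be the spin representations of $\hat G$ and $\SO(V_3)$, of dimensions $8$ and $2$. The group $Z$ acts on their endomorphism algebras by conjugation.

\begin{theorem}\label{T:slice}
There are a reduced $A$-algebra $\tilde A$ of finite type with an action of $Z$ such that $\tilde A^Z=A$, a $Z$-fixed point $o$ of $\Spec\tilde A$ above $x$, and a $Z$-equivariant homomorphism $r:G_\Q\to\hat G(\tilde A)$ with trace $D$ and value $r_0$ at $o$, with the following properties.
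\begin{enumerate}[(1)]
\item At a geometric point above $\q$ whose $Z$-orbit is closed, $r$ is isomorphic to $r_\q$, and its centralizer in $\hat G$ is the stabilizer of the point in $Z$. If $r_\q$ is irreducible, then $\Spec\tilde A$ is a $Z$-torsor over $A_\q$.
\item $r(G_p)\subset\hat Q(\tilde A)$. The action $r_1$ on $F\otimes\tilde A$ has trace $D_1$. The action on the middle piece lifts to an equivariant representation $r_2$ on $\Delta_3\otimes\tilde A$ with trace $D_2$.
\item $A$ is a quotient of the completed local ring of $X\git Z$ at the origin, and $\Spec\tilde A$ is a closed $Z$-subscheme of $\Spec A\times_{X\git Z}X$, with $o$ mapping to the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $g_1,\dots,g_m\in G_\Q$ that span the algebra $\mathcal R$ in the proof of Corollary~\ref{C:generic}. The point $(r_0(g_i))$ of $\hat G^m$ has a closed orbit under conjugation, with stabilizer $Z$. Luna's theorem \cite{Luna} gives an affine $Z$-stable subvariety $\Sigma$ through this point, transverse to the orbit, such that $\Sigma\git Z\to\hat G^m\git\hat G$ is \'etale and the pullback of $\hat G^m$ along this map is $\hat G\times^Z\Sigma$.

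The invariant functions on $\hat G^m$ are generated by traces of words \cite{Procesi}. So $D$ and Corollary~\ref{C:generic} give a map $\Spec A\to\hat G^m\git\hat G$, and it lifts to $\Sigma\git Z$ because $A$ is complete. Define $\Spec\tilde A$ to be the reduced closure, in $\Spec A\times_{\Sigma\git Z}\Sigma$, of the closed orbits above the minimal primes of $A$. Then $\tilde A^Z$ is a quotient of $A$ with the same generic points, so it equals $A$. For $g\in G_\Q$, write $g=\sum c_ig_i$ in $\mathcal R$, and let $r(g)$ be the same combination of the $m$ tautological matrices. On the orbits that define $\tilde A$, this gives conjugates of the $r_\q$. So $r$ is a well-defined equivariant homomorphism to $\hat G(\tilde A)$. Part (1) follows from Luna's theorem, since closed orbits correspond to semisimple representations and an irreducible one has trivial centralizer in $\hat G$.

(2) The image of $e_+$ is isotropic, and it is stable under $G_p$ because this holds on a dense set. Let $e_i^0$ be the value of $e_i$ at $o$, and put $u=\sum e_i^0e_i$. Then $ue_i=e_i^0u$. Also $u^*u$ commutes with the $e_i$ and equals $1$ at $o$, so it has a square root in $A[u^*u]$ that equals $1$ at $o$. Conjugating $r$ by the equivariant element $u(u^*u)^{-1/2}$ of $\hat G(\tilde A)$, we may assume that $e_i=e_i^0$. This gives the statements about $\hat Q$ and $r_1$.

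Let $\hat A$ be the completion of $\tilde A$ at $o$. Each isotypic component of $\tilde A$ is finite over the complete ring $A$. So it coincides with the corresponding component of $\hat A$, and carries the induced topology. Since $\SL(2)\to\PGL(2)$ is \'etale, a lift of the middle piece at $o$ with trace $D_2$ extends uniquely to a lift $r_2$ over $\hat A$ with determinant $d_2$. By uniqueness $r_2$ is equivariant, so its entries lie in $\tilde A$. Its trace has the same square as $D_2$. So it equals $D_2$ where that is a unit, and everywhere by \eqref{E:trace}.

(3) A tangent vector to $\Spec\tilde A$ at $o$ gives a continuous first order deformation of $r_0$. By (2), its class lies in the kernel considered in Lemma~\ref{L:Selmer}. Suppose the class is zero. Then the vector is zero on $A$ by Lemma~\ref{L:traces}, and its image in $\Sigma$ is tangent to the orbit. So the vector is zero. Hence the tangent space embeds in $X$, and we can choose an equivariant map $X^\vee\to\tilde A$ that induces a surjection $E[[X^\vee]]\to\hat A$. Taking invariants shows that $A$ is a quotient of the completed local ring of $X\git Z$. The image of $A[X^\vee]$ meets each isotypic component of $\tilde A$ in a dense $A$-submodule, so it is all of $\tilde A$.
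\end{proof}

\begin{definition}
Let $\mu$ be the cocharacter $(1,1)$ of $Z^\circ$, and let $X^\mu$ be its fixed space. Let $\Y\subset\Spec A$ be the inverse image of the image of $X^\mu$ in $X\git Z$.
\end{definition}

The image of $X^\mu$ is closed of dimension $3$. It does not change if $\mu$ is replaced by any of the four cocharacters $(\pm1,\pm1)$.

\begin{lemma}\label{L:Levi}
$\dim\Y\leq2$.
\end{lemma}

\begin{proof}
Let $\q\in\Y$. By Theorem~\ref{T:slice}(3), the closed orbit above $\q$ contains a point fixed by $\mu$. At this point $r$, $r_1$ and $r_2$ commute with $\mu$. So $t_1,t_2\in\q$, and $r_\q=\rho\oplus1\oplus\rho^\vee$ with $\dim\rho=3$.

By Lemma~\ref{L:CM}, $\dim A/\q\leq3$. If equality holds, then $\q$ is minimal over $(t_1,t_2)$, so its contraction to $T$ lies under a minimal prime of $T_{\{1,2\}}$. Specializing by Lemma~\ref{L:density}, we find a representation $\pi$ of very regular weight with $r_\pi=\rho_\pi\oplus1\oplus\rho_\pi^\vee$. Then $\det\rho_\pi$ is $\varepsilon^n$ times a character of finite order, where $n=\pm h_1\pm h_2\pm h_3$. Thus $|n|\geq10$. But the Satake parameters of a unitary representation of $\Sp(6,\Q_\ell)$ have absolute values between $\ell^{-3}$ and $\ell^3$. This gives $|n|\leq9$, a contradiction.
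\end{proof}

\begin{lemma}\label{L:big}
If $\q$ has height at most one, the image of $r_\q$ is Zariski dense in $\hat G$.
\end{lemma}

\begin{proof}
We have $\dim A/\q\geq4$. Suppose that $r_\q$ is reducible. Being semisimple and of odd dimension, it has a proper nondegenerate summand, so it commutes with an involution of $\hat G$. By Theorem~\ref{T:slice}, $\q$ then lies over the image of $X^\zeta$ in $X\git Z$ for one of the finitely many classes of involutions $\zeta\in Z$.

If $\zeta\notin Z^\circ$, then $X^\zeta$ has dimension $4$ and $\SO(2)$ acts nontrivially on it, so its image has dimension at most $3$. For $\zeta=(-1,1)$ and $(1,-1)$ the image has dimension $2$ and $3$. So $\zeta=(-1,-1)$, and $X^\zeta\git Z$ is normal of dimension $4$. Its completed local ring is then a domain of dimension $4$, which must equal $A/\q$. But $X^\mu\subset X^\zeta$, so $\dim\Y=3$. This contradicts Lemma~\ref{L:Levi}.

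So $r_\q$ is irreducible. Let $H$ be the Zariski closure of its image. Since $7$ is prime, $H^\circ$ acts either irreducibly or by conjugate characters. In the second case one of these characters is trivial by self-duality, so $H$ is finite. Then $D$ is constant modulo $\q$, contrary to Lemma~\ref{L:traces}. In the first case $H=\hat G$ or $H$ is contained in $G_2$. The eigenvalues $1,a_i^{\pm1}$ of an element of $G_2$ satisfy $\prod(a_1^{\pm1}a_2^{\pm1}a_3^{\pm1}-1)=0$. This identity would specialize to $r_0(\gamma)$, for which it fails by Lemma~\ref{L:lift}.
\end{proof}

\section{Matrix algebras acting on $M_x$}

\begin{definition}
For a projective representation $W$ of $Z$, put $\A(W)=(\tilde A\otimes\End W)^Z$. This is a finite $A$-algebra.
\end{definition}

Let $\Frac A$ be the total ring of fractions of $A$. If $\q$ has height at most one, then $\Spec\tilde A$ is a torsor over $A_\q$ by Lemma~\ref{L:big}. So $\A(W)_\q$ is a twisted form of $\End W$, and its formation commutes with tensor products. Since $M_x$ is Cohen--Macaulay, it is the intersection of its localizations at these primes inside $M_x\otimes\Frac A$. So to show that $\A(W)$ acts on $M_x$, it is enough to define an action on $M_x\otimes\Frac A$ and to check that it preserves these localizations.

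\begin{lemma}\label{L:global}
$\A(\Delta)$ acts on $M_x$, commuting with $\EE_1$ and $\EE_2$.
\end{lemma}

\begin{proof}
The commutator of two elements of $\hat G$ has a canonical lift to $\Spin(7)$. So for $g,h\in G_\Q$ the commutator of $r(g)$ and $r(h)$ gives an element $s(g,h)\in\A(\Delta)$. By Lemma~\ref{L:big}, Burnside's theorem and Nakayama's lemma, these elements generate $\A(\Delta)_\q$ when $\q$ has height at most one. It is therefore enough to show that there is an action on $M_x\otimes\Frac A$ in which $s(g,h)$ acts as $ghg^{-1}h^{-1}\in G_\Q$. We may check this over the algebraic closure of the residue field at a minimal prime.

By Lemma~\ref{L:density}, the fiber of $M_x$ there is a sum of eigenspaces $H$ for the spherical Hecke operators of $G$. Write $1,a_i^{\pm1}$ for the eigenvalues of $r(g)$. The congruence relation (\cite[VII.4]{FC}, \cite{Wu}) says that a Frobenius element $g$ is annihilated on $H$ by the polynomial of degree eight with roots
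\[b\,a_1^{\pm1/2}a_2^{\pm1/2}a_3^{\pm1/2}.\]
Here $b^2=\theta(g)$ for a character $\theta$ of $G_\Q$, given by the central character and a power of $\varepsilon$.

Let $\mathcal G$ be the Zariski closure of the image of $G_\Q$ in $\hat G\times\PGL(H)$. Each of its components maps onto $\hat G$. When the eight roots are distinct, $g$ acts semisimply on $H$. So by the Chebotarev theorem the identity
\begin{equation}\label{E:Ad}
\prod_{n\in\{0,\pm1\}^3}\bigl(\Ad g-a_1^{n_1}a_2^{n_2}a_3^{n_3}\bigr)=0
\end{equation}
holds on $\End H$ for all $g\in\mathcal G$. Hence the kernel $\mathcal N$ of $\mathcal G\to\hat G$ is unipotent, and $\mathcal G=\mathcal N\rtimes\hat G$. Every nonzero representation of $\SO(7)$ has zero as a weight. So if $\mathcal N\neq1$, a maximal torus commutes with some $u\neq1$ in $\mathcal N$. The product of $u$ and a general element of the torus is not semisimple, which contradicts \eqref{E:Ad}. Thus $\mathcal G\cong\hat G$.

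So $H$ is a representation of $\Spin(7)$, and commutators in $G_\Q$ act through their canonical lifts. By \eqref{E:Ad} the weights of $\End H$ lie in $\{0,\pm1\}^3$. Hence each constituent of $H$ is trivial or is $\Delta$. Finally, for every $g$ the eigenvalues of $g^2/\theta(g)$ on $H$ are among the $a_1^{\pm1}a_2^{\pm1}a_3^{\pm1}$. On the commutator subgroup, which has dense image in $\hat G$, we have $\theta=1$. This excludes trivial constituents, so $H$ is a sum of copies of $\Delta$.
\end{proof}

\begin{lemma}\label{L:local}
The actions of $\EE_1$ and $\EE_2$ on $M_x$ extend, by means of $r_1$ and $r_2$, to actions of $\A(F)$ and $\A(\Delta_3)$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\A$ be the corresponding algebra. Let $\q$ have height at most one. If $t_i\notin\q$, then $r_i$ identifies $\EE_i\otimes A_\q$ with $\A_\q$. This applies to all minimal primes, and defines the action on $M_x\otimes\Frac A$.

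Now suppose that $t_i\in\q$, so that $\q$ is minimal in the support of $M_x/\phi_iM_x$. Let $B$ be the strict henselization of $A_\q$, and put $M_B=M_x\otimes B$. The torsor is trivial over $B$, so $\A\otimes B$ is the algebra of $2\times2$ matrices. Modulo the maximal ideal of $B$ we have $D_i=\chi'+\chi''$, and $\chi'\neq\chi''$ by the last statement of Lemma~\ref{L:density}. Lift these characters to orthogonal idempotents $e',e''$ of $\EE_B=\EE_i\otimes B$, and write $M_B=M'\oplus M''$ accordingly.

Since $\EE_B$ is free of rank $4$, the modules $e'\EE_Be''$ and $e''\EE_Be'$ are free of rank one. Let $u$ and $v$ be generators. They generate the same ideal as $\phi_i$. In a suitable basis, $r_i(u)=bE_{12}$ and $r_i(v)=b'E_{21}$, where $E_{12},E_{21}$ are matrix units and $b,b'\in B$ are not zero divisors. We claim that
\begin{equation}\label{E:lattice}
bM'\subseteq uM''\qquad\text{and}\qquad b'M''\subseteq vM'.
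\end{equation}

We have $M_B/\phi_iM_B=M'/uM''\oplus M''/vM'$. Because $T_{\{i\}}$ is reduced, this module is killed by the maximal ideal of $B$. Suppose that $M'/uM''\neq0$. Then $\chi'=d_i/\xi_i$, that is $\chi''=\xi_i$, at some minimal prime of $T_{\{i\}}$ above $\q\cap T$. By Corollary~\ref{C:generic} the reduction of $r_i$ has a stable line with character $\chi''$. (For $i=2$, the line given there lies in the middle piece, as one sees from the eigenvalue of $\gamma$. It corresponds to a line in $\Delta_3$ with character $\xi_2$.) This says that $b$ lies in the maximal ideal, so $b$ kills $M'/uM''$. The second inclusion follows by symmetry.

From \eqref{E:lattice} we obtain
\[b'bM'\subseteq b'uM''\subseteq uvM'=bb'M'.\]
Hence $uM''=bM'$, and so $E_{12}=u/b$ preserves $M_B$. The same is true of $E_{21}$. By faithful flatness, $\A$ preserves the localization of $M_x$ at $\q$.
\end{proof}

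\begin{definition}
Let $\mathcal B$ be the set of characters $(i,j)$ of $Z^\circ$ with $|i|\leq2$ and $|j|\leq1$. For a character $\chi$ of $Z^\circ$, put $W_\chi=\Ind_{Z^\circ}^Z\chi$.
\end{definition}

\begin{corollary}\label{C:box}
$M_x$ is a module over $\A(W)$, where $W$ is a direct sum of representations $W_\chi$ with $\chi\in\mathcal B$, in which all of them occur.
\end{corollary}

\begin{proof}
The three actions above commute, so $\A(\Delta\otimes F\otimes\Delta_3)$ acts on $M_x$. As a projective representation of $\GL(F)\times\SO(V_3)$, we have $\Delta=\wedge^*F\otimes\Delta_3$. Also $\Delta_3\otimes\Delta_3=1\oplus V_3$. So we may take $W=\wedge^*F\otimes F\otimes(1\oplus V_3)$. As $F=W_{(1,0)}$, this is induced from $Z^\circ$, and its set of weights is $\mathcal B$.
\end{proof}

\section{Koszul complexes}

\begin{theorem}\label{T:zero}
The assumption \eqref{E:hyp} is false.
\end{theorem}

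\begin{proof}
We show that $M_x=0$, which is absurd because $M_x$ is a faithful $A$-module. Let $W$ be as in Corollary~\ref{C:box}. For $\chi\in\mathcal B$, put
\[M(\chi)=\Hom_{\tilde A}(\tilde A\otimes W,\tilde A\otimes W_\chi)^Z\otimes_{\A(W)}M_x.\]
This is functorial for equivariant maps between the modules $\tilde A\otimes W_\chi$. The module $M_x$ is a direct sum of copies of the $M(\chi)$, and all of them occur. So each $M(\chi)$ is zero or Cohen--Macaulay of dimension $5$.

Fix $\chi=(i,j)\in\mathcal B$. Choose signs $e,e'\in\{\pm1\}$ with $ei\leq0$ and $e'j\leq0$, and put $\alpha=(e,0)$ and $\alpha'=(e,e')$. Then $\chi+\alpha$, $\chi+\alpha'$ and $\chi+\alpha+\alpha'$ all lie in $\mathcal B$. Let $z,z'\in\tilde A$ be the coordinates on $X$ of weights $\alpha$ and $\alpha'$. These are the only coordinates whose weights are positive on the cocharacter $(e,e')$. So any point of $X$ with $z=z'=0$ has a point fixed by this cocharacter in the closure of its orbit. It follows that the zero set of $(z,z')$ in $\Spec\tilde A$ lies over $\Y$.

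Consider the $Z^\circ$-equivariant Koszul complex of $(z,z')$, twisted by $\chi$. At a prime $\q\notin\Y$, the elements $z,z'$ generate the unit ideal of $\tilde A_\q$, so the complex has an equivariant contracting homotopy. Inducing to $Z$ and applying our functor, we get a complex
\[0\to M(\chi+\alpha+\alpha')\to M(\chi+\alpha)\oplus M(\chi+\alpha')\to M(\chi)\to0\]
whose homology is supported on $\Y$.

We claim that this complex is exact. If it is not, localize at a minimal prime of the support of its homology. By Lemma~\ref{L:Levi} this prime has height at least $3$. So the terms have depth at least $3$, while the homology has finite length. By the acyclicity lemma, the homology vanishes except at the right-hand end. The cokernel there has a resolution of length $2$ by modules of depth at least $3$, so it has positive depth. Having finite length, it is zero. This proves the claim.

Let $\mathfrak r$ be the ideal of elements of $\A(W)$ that vanish at $o$. Since $z$ and $z'$ vanish at $o$, exactness for every $\chi\in\mathcal B$ shows that $M_x=\mathfrak rM_x$. For $a\in\mathfrak r$, the determinant of $1+a$ lies in $A$ and equals $1$ at $x$, so $1+a$ is invertible. Thus $\mathfrak r$ is contained in the Jacobson radical, and Nakayama's lemma gives $M_x=0$.
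\end{proof}

\section{Galois representations}\label{S:main}

We now drop the assumption \eqref{E:hyp}, and write $\sigma$ and $\psi$ for mod $p$ representations, as in the introduction.

\begin{theorem}\label{T:main}
Let $K$ be a real quadratic field with quadratic character $\eta$, and let $p\geq7$ be a prime that splits in $K$. Let $\chi:G_K\to\Fb^\times$ and $\psi:G_\Q\to\Fb^\times$ be continuous characters, and put $\sigma=\Ind_{G_K}^{G_\Q}\chi$. Assume that
\begin{enumerate}[(1)]
\item $\sigma$ is irreducible and even,
\item $\eta\det\sigma$ is the square of a character of $G_\Q$ (as is the case if $\chi$ has odd order),
\item $\rho=\sigma\oplus\psi$ is odd.
\end{enumerate}
Then $\rho$ is attached to a Hecke eigenclass in $H^3(\SL(3,\Z),\mathcal V)$ for some finite-dimensional admissible module $\mathcal V$.
\end{theorem}

\begin{proof}
By (2), some twist of $\rho$ has $\det\sigma=\eta$. Since $\det\sigma=\eta\cdot(\chi\circ\Ver)$, this means that $\chi\circ\Ver=1$, and then $\chi^2\neq1$ by irreducibility. These properties are preserved by quadratic twists. We may prescribe a quadratic character at infinity and at $p$, and there are four choices at $p$. So we can also arrange that $\sigma(c)=-I$ and $\psi|_{G_p}\neq\omega^{\pm1}$. Then $\psi(c)=1$ by (3), and the conditions \eqref{E:normal} hold. By Theorem~\ref{T:zero}, this twist is attached to an eigenclass in $H^i(Y(N),\Fb)$ for some $i$ and $N$. Hence so is $\rho$, after increasing $N$.

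It remains to adjust the degree. A representation attached to a class on the boundary of $Y(N)$ is a sum of three characters, or of a character and an odd two-dimensional representation. So cohomology and compactly supported cohomology agree at the system of eigenvalues of $\rho$, and at the contragredient system. Now $Y(N)$ has dimension $5$. Poincar\'e duality followed by transpose-inverse shows that $\rho$ also occurs in degree $5-i$. The cohomology of $Y(N)$ vanishes above degree $3$, so $\{i,5-i\}=\{2,3\}$, and $\rho$ occurs in degree $3$.

Finally, Shapiro's lemma identifies $H^3(Y(N),\Fb)$ with $H^3(\SL(3,\Z),\mathcal V)$, compatibly with the Hecke operators, where $\mathcal V$ is the admissible module of $\Fb$-valued functions on $\GL(3,\Z/N\Z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arthur} J. Arthur. \emph{The endoscopic classification of representations: orthogonal and symplectic groups}. Amer. Math. Soc. Colloq. Publ. 61, 2013.

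\bibitem{AD1} A. Ash and D. Doud. Reducible Galois representations and the homology of $\GL(3,\Z)$. \emph{Int. Math. Res. Not.}, (5):1379--1408, 2014.

\bibitem{AD} A. Ash and D. Doud. Even Galois representations and the cohomology of $\GL(2,\Z)$. arXiv:1702.07417.

\bibitem{ADP} A. Ash, D. Doud, and D. Pollack. Galois representations with conjectural connections to arithmetic cohomology. \emph{Duke Math. J.}, 112:521--579, 2002.

\bibitem{AS} A. Ash and W. Sinnott. An analogue of Serre's conjecture for Galois representations and Hecke eigenclasses in the mod $p$ cohomology of $\GL(n,\Z)$. \emph{Duke Math. J.}, 105:1--24, 2000.

\bibitem{AT} A. Ash and P. H. Tiep. Modular representations of $\GL(3,\mathbb F_p)$, symmetric squares, and mod-$p$ cohomology of $\GL(3,\Z)$. \emph{J. Algebra}, 222, 1999.

\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, and R. Taylor. Potential automorphy and change of weight. \emph{Ann. of Math.}, 179, 2014.

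\bibitem{BC} J. Bella\"iche and G. Chenevier. The sign of Galois representations attached to automorphic forms for unitary groups. \emph{Compos. Math.}, 147, 2011.

\bibitem{BD} J. Bella\"iche and M. Dimitrov. On the eigencurve at classical weight 1 points. \emph{Duke Math. J.}, 165, 2016.

\bibitem{BB} L. Berger and C. Breuil. Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Q_p)$. \emph{Ast\'erisque}, 330, 2010.

\bibitem{BDS} A. Betina, M. Dimitrov, and S.-C. Shih. Eisenstein points on the Hilbert cuspidal eigenvariety. arXiv:2311.08361.

\bibitem{BrD} C. Breuil and Y. Ding. Higher $\mathcal L$-invariants for $\GL_3(\Q_p)$ and local-global compatibility. \emph{Camb. J. Math.}, 8, 2020.

\bibitem{BE} C. Breuil and M. Emerton. Repr\'esentations $p$-adiques ordinaires de $\GL_2(\Q_p)$ et compatibilit\'e local-global. \emph{Ast\'erisque}, 331, 2010.

\bibitem{CL} A. Caraiani and B. V. Le Hung. On the image of complex conjugation in certain Galois representations. \emph{Compos. Math.}, 152:1476--1488, 2016.

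\bibitem{Colmez} P. Colmez. Repr\'esentations de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules. \emph{Ast\'erisque}, 330, 2010.

\bibitem{Ding} Y. Ding. $\GL_2(\Q_p)$-ordinary families and automorphy lifting. arXiv:1907.07372.

\bibitem{Em06} M. Emerton. On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms. \emph{Invent. Math.}, 164, 2006.

\bibitem{Em} M. Emerton. Ordinary parts of admissible representations of $p$-adic reductive groups I. \emph{Ast\'erisque}, 331, 2010.

\bibitem{Brumer} A. Brumer. On the units of algebraic number fields. \emph{Mathematika}, 14, 1967.

\bibitem{FC} G. Faltings and C.-L. Chai. \emph{Degeneration of abelian varieties}. Springer-Verlag, 1990.

\bibitem{HLTT} M. Harris, K.-W. Lan, R. Taylor, and J. Thorne. On the rigid cohomology of certain Shimura varieties. \emph{Res. Math. Sci.}, 3, 2016.

\bibitem{Hida} H. Hida. On nearly ordinary Hecke algebras for $\GL(2)$ over totally real fields. \emph{Adv. Stud. Pure Math.}, 17, 1989; Nearly ordinary Hecke algebras and Galois representations of several variables. In \emph{Algebraic analysis, geometry, and number theory}, Johns Hopkins Univ. Press, 1989.

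\bibitem{JNW} C. Johansson, J. Newton, and C. Wang-Erickson. Moduli stacks of Galois representations and the $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$. Preprint, 2024.

\bibitem{KW} C. Khare and J.-P. Wintenberger. Serre's modularity conjecture I, II. \emph{Invent. Math.}, 178:485--586, 2009.

\bibitem{Luna} D. Luna. Slices \'etales. \emph{M\'em. Soc. Math. France}, 33, 1973.

\bibitem{Lusztig} G. Lusztig. Affine Hecke algebras and their graded version. \emph{J. Amer. Math. Soc.}, 2, 1989.

\bibitem{Nek} J. Nekov\'a\v r. Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 51, 2018.

\bibitem{Pan} L. Pan. The Fontaine--Mazur conjecture in the residually reducible case. \emph{J. Amer. Math. Soc.}, 35, 2022.

\bibitem{Pas} V. Pa\v sk\=unas. The image of Colmez's Montreal functor. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 118, 2013.

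\bibitem{PT} V. Pa\v sk\=unas and S.-N. Tung. Finiteness properties of the category of mod $p$ representations of $\GL_2(\Q_p)$. arXiv:2104.08948.

\bibitem{Procesi} C. Procesi. The invariant theory of $n\times n$ matrices. \emph{Adv. Math.}, 19, 1976.

\bibitem{Ram} D. Ramakrishnan. Modularity of solvable Artin representations of ${\rm GO}(4)$-type. \emph{Int. Math. Res. Not.}, (1), 2002.

\bibitem{Scholze} P. Scholze. On torsion in the cohomology of locally symmetric varieties. \emph{Ann. of Math.}, 182:945--1066, 2015.

\bibitem{SV} \v S. \v Spenko and M. Van den Bergh. Non-commutative resolutions of quotient singularities for reductive groups. \emph{Invent. Math.}, 210, 2017.

\bibitem{Wiles} A. Wiles. On ordinary $\lambda$-adic representations associated to modular forms. \emph{Invent. Math.}, 94, 1988.

\bibitem{Wu} Z. Wu. Eichler--Shimura relation on intersection cohomology. arXiv:2203.09355.

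\bibitem{YZ} X. Yang and X. Zhu. On the generic part of the cohomology of Shimura varieties of abelian type. arXiv:2505.04329.

\end{thebibliography}

\end{document}
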